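\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\veps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
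\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Large Deviation Principles for Interacting
Diffusions with Small Common Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider diffusions that interact through their empirical measure and through
a shared Brownian motion of vanishing intensity. Budhiraja and Conroy
established large deviation principles for the empirical measure of such a
system, and for its Feynman--Kac weighted version, in three regimes of the
intensity. We obtain all of these results, with the same rate functions and
under slightly weaker hypotheses, from one argument. The Euler scheme of the
system is a continuous function of two inputs, which obey the theorems of
Sanov and Schilder. A single second moment estimate shows that the
discretization error is negligible on the exponential scale, and the same
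estimate identifies the rate function. The proof needs no tightness argument,
no martingale problem, and no separate treatment of upper and lower bounds.
\end{abstract}

\section{Introduction}

This note concerns $n$ particles in $\R^d$ that evolve on $[0,T]$ according to
\begin{equation}\label{eq:X}
\begin{aligned}
dX_i^n(t)&=b(X_i^n(t),\mu^n(t))\,dt+\sigma(X_i^n(t),\mu^n(t))\,dW_i(t)
 +\kappa(n)\alpha(X_i^n(t),\mu^n(t))\,dB(t),\\
X_i^n(0)&=x_i^n,\qquad 1\le i\le n,
\end{aligned}
\end{equation}
where $\mu^n(t)=\frac1n\sum_{i}\delta_{X_i^n(t)}$. The Brownian motions
$W_1,W_2,\dots$ in $\R^m$ and $B$ in $\R^k$ are independent, the initial
points are nonrandom, and $0\le\kappa(n)\to0$. Budhiraja and Conroy \cite{BC}
proved a large deviation principle (LDP) for the path empirical measure
$\pi^n\doteq\frac1n\sum_i\delta_{X_i^n}$. They also treated a system of
weighted particles that approximates Feynman--Kac functionals. Our purpose is
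to give a short proof of their theorems.

An elementary case shows what to expect. Let $b=0$ and $x_i^n=0$, and let
$\sigma$ and $\alpha$ be the identity. Then $\pi^n$ is the translate of
$\frac1n\sum_i\delta_{W_i}$ by the path $\kappa(n)B$. The first of these
objects satisfies Sanov's theorem with speed $n$, and the second satisfies
Schilder's theorem with speed $\kappa(n)^{-2}$. Translation is continuous, so
the contraction principle gives the LDP. Both sources of noise contribute when
the two speeds are comparable, and otherwise only the one with the smaller
speed does. For general coefficients $\pi^n$ is no longer a continuous
function of these two inputs, but its Euler approximation is. The problem is
thus to control the discretization error.

Large deviations for \eqref{eq:X} without common noise go back to Tanaka
\cite{Tan} and to Dawson and G\"artner \cite{DG}. Budhiraja, Dupuis and
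Fischer \cite{BDF} allowed degenerate and measure dependent diffusion
coefficients, by combining the variational formula of \cite{BD} with weak
convergence methods. The proof in \cite{BC} follows that route. For each of
the two models it establishes tightness of controlled occupation measures,
identifies their limits through a martingale problem, proves a weak uniqueness
theorem, constructs controls for the lower bound, and checks compactness of
level sets. The arguments are then adapted to the other regimes. We know of no
other proof of these theorems.

Our route has a different ancestry. Tanaka \cite{Tan} observed that a particle
system is a McKean--Vlasov equation on a finite probability space, and that
for additive noise its empirical measure depends continuously on that of the
noises. This was developed in \cite{CDFM,DLR}, where additive common noise is
also considered. Discretizing time to restore continuity is classical in small
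noise theory \cite{Aze}, \cite[Section 5.6]{DZ}. The closest work is that of
Chaintron \cite{Cha}, who combined the two ideas. He applies Sanov's theorem
to the Euler scheme of a mean field system, and passes to the limit by means
of a stochastic control interpretation of exponential moments. The outline of
our proof is therefore his. His LDP, in a Wasserstein topology, is for
unweighted particles with iid initial states and no common noise, and it does
not contain the theorems of \cite{BC}.

Two devices keep the present proof short. First, we estimate no exponential
moments of the discretization error. If the error is large with probability
at least $e^{-Ln}$, we condition on that event. The conditioned law has
entropy at most $Ln$, so by F\"ollmer's theorem it describes a controlled
system with bounded energy per particle. For such a system an $L^2$ estimate
shows that the error is small, which is a contradiction. (Turning the
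probability of an event into an entropy by conditioning is an old idea, used
by Csisz\'ar \cite{Csi} and Marton \cite{Mar}.) Second, we write this one
estimate, Lemma \ref{lem:stab}, so that it covers both the particle system and
its controlled limit, with or without weights and in every regime. It then
also gives well-posedness of the limit equation, the form of the rate
function, and the law of large numbers. No result of \cite{BC} or \cite{Cha}
is used. Apart from standard stochastic calculus and elementary properties of
LDPs, we rely only on the classical facts in Theorem \ref{thm:tools}, none of
which involves interaction.

Section \ref{sec:main} contains the hypotheses and the theorems. The large
deviation statements are proved in Section \ref{sec:proof} and the laws of
large numbers in Section \ref{sec:lln}.

\subsection{Notation and Conventions}

For a Polish space $S$ with a given metric, $\cP(S)$ and $\cM_+(S)$ are the
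spaces of probability measures and of finite positive measures. Their weak
topologies are metrized by
$d_{BL}(\mu,\mu')\doteq\sup_f|\int f\,d\mu-\int f\,d\mu'|$, where $f$ runs
over the $1$-Lipschitz functions with $|f|\le1$. We write $[\Theta]_1$ for a
first marginal and $R(\cdot\|\cdot)$ for relative entropy. Let
$\cX\doteq\cC([0,T]:\R^d)$ and $\cK\doteq\cC([0,T]:\cM_+(\R^d))$, and let
$\cW_j$ be the space of continuous paths in $\R^j$ that start at $0$, with
Wiener measure $\WW$. All path spaces carry the uniform metric. For a path $f$
we put $f^*(t)\doteq\sup_{s\le t}|f(s)|$ and $f^*\doteq f^*(T)$. Filtrations
are augmented so as to satisfy the usual conditions, and $\infty\cdot0=0$.

A \emph{rate function} is a map $I:S\to[0,\infty]$ with compact level sets.
Random variables $\xi^n$ satisfy the LDP with speed $\ell(n)$ and rate
function $I$ if, for every Borel set $A$,
\[
-\inf_{A^\circ}I\le\liminf_{n\to\infty}\frac{\log P(\xi^n\in A)}{\ell(n)}
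\le\limsup_{n\to\infty}\frac{\log P(\xi^n\in A)}{\ell(n)}\le-\inf_{\bar A}I .
\]

\section{Main Results}\label{sec:main}

\subsection{Interaction Through the Empirical Distribution}

We use the following assumptions for \eqref{eq:X}.

\begin{condition}\label{c:init}
The measures $\frac1n\sum_i\delta_{x_i^n}$ converge weakly to some
$\xi_0\in\cP(\R^d)$, and $\sup_n\frac1n\sum_i|x_i^n|^2<\infty$.
\end{condition}

\begin{condition}\label{c:lip}
The maps $b,\sigma,\alpha$ from $\R^d\times\cM_+(\R^d)$ to $\R^d$,
$\R^{d\times m}$, $\R^{d\times k}$ are Lipschitz for the metric
$|x-x'|+d_{BL}(\mu,\mu')$. The maps $\sigma$ and $\alpha$ are bounded.
\end{condition}

\begin{condition}\label{c:sigma}
The coefficient $\sigma(x,\mu)$ does not depend on $x$.
\end{condition}

The rate function is the value of a control problem. Let $\cR_1$ be the space
of measures $r(dy\,dt)=r_t(dy)\,dt$ on $\R^m\times[0,T]$ with
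$r_t\in\cP(\R^m)$ and a finite first moment, and let
$r^o\doteq\delta_0(dy)\,dt$. Consider a filtered probability space with an
$m$-dimensional $\cF_t$-Brownian motion $W$ and an $\cR_1$-valued random
variable $\rho$ whose restriction to $\R^m\times[0,t]$ is $\cF_t$-measurable
for each $t$. Suppose that $E\int|y|^2\rho(dy\,dt)<\infty$, and put
$u(t)\doteq\int y\,\rho_t(dy)$. Since $\int_0^\cdot u\,ds$ is adapted and
absolutely continuous, $u$ can be taken progressively measurable. For a
nonrandom $\varphi\in L^2([0,T]:\R^k)$ consider
\begin{equation}\label{eq:cX}
dX(t)=b(X(t),\nu(t))\,dt+\sigma(X(t),\nu(t))\,\big(dW(t)+u(t)\,dt\big)
 +\alpha(X(t),\nu(t))\varphi(t)\,dt .
\end{equation}
Let $\cE_1[\varphi]$ be the set of laws $\Theta$ of triples $(X,\rho,W)$, on
any such space, in which $X$ is a continuous adapted solution of
\eqref{eq:cX}, $\nu(t)$ is the law of $X(t)$, and $\nu(0)=\xi_0$. For
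$p,q\in(0,\infty]$ and $\pi\in\cP(\cX)$ define
\begin{align*}
V^{p,q}(\Theta,\varphi)&\doteq\frac p2\,E_\Theta\int_{\R^m\times[0,T]}
 |y|^2\rho(dy\,dt)+\frac q2\int_0^T|\varphi(t)|^2dt,\\
I_1^{p,q}(\pi)&\doteq\inf\big\{V^{p,q}(\Theta,\varphi):\
 \varphi\in L^2([0,T]:\R^k),\ \Theta\in\cE_1[\varphi],\ [\Theta]_1=\pi\big\}.
\end{align*}

\begin{theorem}[{\cite[Theorem 2.1]{BC}}]\label{thm:one}
Assume Conditions \ref{c:init} and \ref{c:lip}, and let $\kappa(n)\to0$.
\begin{enumerate}
\item There is exactly one $\Theta^*\in\cE_1[0]$ under which $\rho=r^o$ a.s.,
and $\pi^n\to[\Theta^*]_1$ in probability.
\item If also Condition \ref{c:sigma} holds and
$\sqrt n\,\kappa(n)\to\lambda\in(0,\infty)$, then $\{\pi^n\}$ satisfies the
LDP on $\cP(\cX)$ with speed $n$ and rate function $I_1^{1,1/\lambda^2}$.
\end{enumerate}
\end{theorem}

\subsection{Particles with Feynman--Kac Weights}

In the second model each particle carries a weight. Equation \eqref{eq:X} is
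now coupled to
\begin{equation}\label{eq:A}
\begin{aligned}
dA_i^n(t)&=A_i^n(t)\big[c(X_i^n(t),\mu^n(t))\,dt
 +\gamma^T(X_i^n(t),\mu^n(t))\,dW_i(t)
 +\kappa(n)\beta^T(X_i^n(t),\mu^n(t))\,dB(t)\big],\\
A_i^n(0)&=a_i^n\in\R_+\doteq[0,\infty),\qquad
\mu^n(t)\doteq\frac1n\sum_{i=1}^n\theta(A_i^n(t))\,\delta_{X_i^n(t)},
\end{aligned}
\end{equation}
and this weighted measure $\mu^n(t)$ is also the one used in \eqref{eq:X}.

\begin{condition}\label{c:lipA}
The maps $c,\gamma,\beta$ from $\R^d\times\cM_+(\R^d)$ to $\R,\R^m,\R^k$ are
bounded and Lipschitz, and $\theta:\R_+\to\R_+$ is Lipschitz.
\end{condition}

\begin{condition}\label{c:initA}
The measures $\frac1n\sum_i\delta_{(x_i^n,a_i^n)}$ converge weakly to some
$\eta_0\in\cP(\R^d\times\R_+)$, and
$\sup_n\frac1n\sum_i(|x_i^n|^2+(a_i^n)^2)<\infty$.
\end{condition}

\begin{condition}\label{c:gamma}
The coefficient $\gamma(x,\mu)$ does not depend on $x$.
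\end{condition}

\begin{condition}\label{c:theta}
Either {\rm(a)} $y\mapsto\theta(e^y)$ is Lipschitz on $\R$, or {\rm(b)}
$\gamma\equiv0$.
\end{condition}

Let $\cE_2[\varphi]$ be the set of laws $\Theta$ of quadruples $(X,A,\rho,W)$,
with $(\rho,W)$ as above and $(X,A)$ continuous and adapted, that satisfy
$E\sup_t\theta(A(t))<\infty$, equation \eqref{eq:cX}, and
\begin{equation}\label{eq:cA}
\begin{aligned}
dA(t)&=A(t)\big[c(X(t),\nu(t))\,dt+\gamma^T(X(t),\nu(t))\,(dW(t)+u(t)\,dt)
 +\beta^T(X(t),\nu(t))\varphi(t)\,dt\big],\\
\nu(t)&=\nu_\Theta(t)\doteq E\big[\theta(A(t))\,\delta_{X(t)}\big],\qquad
(X(0),A(0))\sim\eta_0 .
\end{aligned}
\end{equation}
For $\nu\in\cK$ define
\[
I_2^{p,q}(\nu)\doteq\inf\big\{V^{p,q}(\Theta,\varphi):\
\varphi\in L^2([0,T]:\R^k),\ \Theta\in\cE_2[\varphi],\ \nu_\Theta=\nu\big\}.
\]

\begin{theorem}[{\cite[Theorem 2.2]{BC}}]\label{thm:two}
Assume Conditions \ref{c:lip}, \ref{c:lipA} and \ref{c:initA}, and let
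$\kappa(n)\to0$.
\begin{enumerate}
\item There is exactly one $\Theta^*\in\cE_2[0]$ under which $\rho=r^o$ a.s.,
and $\mu^n\to\nu_{\Theta^*}$ in $\cK$, in probability.
\item If also Conditions \ref{c:sigma}, \ref{c:gamma} and \ref{c:theta} hold
and $\sqrt n\,\kappa(n)\to\lambda\in(0,\infty)$, then $\{\mu^n\}$ satisfies
the LDP on $\cK$ with speed $n$ and rate function $I_2^{1,1/\lambda^2}$.
\end{enumerate}
\end{theorem}

\subsection{Other Intensities of the Common Noise}

All regimes can be put into one statement.

\begin{theorem}\label{thm:three}
Let $\ell(n)\to\infty$ be such that $\ell(n)/n\to1/p$ and
$\ell(n)\kappa(n)^2\to1/q$, where $p,q\in(0,\infty]$.
\begin{enumerate}
\item Assume Conditions \ref{c:init} and \ref{c:lip}. If $p<\infty$, assume
also Condition \ref{c:sigma}. Then, for the unweighted system, $\{\pi^n\}$
satisfies the LDP on $\cP(\cX)$ with speed $\ell(n)$ and rate function
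$I_1^{p,q}$.
\item Assume Conditions \ref{c:lip}, \ref{c:lipA}, \ref{c:initA} and
\ref{c:theta}. If $p<\infty$, assume also Conditions \ref{c:sigma} and
\ref{c:gamma}. Then, for the weighted system, $\{\mu^n\}$ satisfies the LDP on
$\cK$ with speed $\ell(n)$ and rate function $I_2^{p,q}$.
\end{enumerate}
\end{theorem}

The three regimes of \cite{BC} correspond to the following choices.
\begin{center}
\begin{tabular}{c|c|c|l}
$\lim\sqrt n\,\kappa(n)$ & $\ell(n)$ & $(p,q)$ & controls of finite cost\\
\hline
$\lambda\in(0,\infty)$ & $n$ & $(1,\lambda^{-2})$ & both $\rho$ and $\varphi$\\
$0$ & $n$ & $(1,\infty)$ & $\rho$ only, with $\varphi=0$\\
$\infty$ & $\kappa(n)^{-2}$ & $(\infty,1)$ & $\varphi$ only, with $\rho=r^o$
\end{tabular}
\end{center}
The first row gives the second parts of Theorems \ref{thm:one} and
\ref{thm:two}. The other two rows give \cite[Theorems 2.3 and 2.4]{BC}. (In
the last regime \cite{BC} does not impose $E\sup_t\theta(A(t))<\infty$, but
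this holds automatically by Lemma \ref{lem:apriori}.)

\begin{remark}
The hypotheses of \cite{BC} imply ours. There the initial empirical measures
must converge against every integrable function, and
$\frac1n\sum_i(\log a_i^n)^-$ must be bounded. In place of Condition
\ref{c:theta}(a) it is assumed that $\theta\in\cC^2(\R_+)$ with $x\theta'(x)$
and $x^2\theta''(x)$ bounded, which makes both $\theta$ and
$y\mapsto\theta(e^y)$ Lipschitz.
\end{remark}

\section{Proof of Theorem \ref{thm:three}}\label{sec:proof}

The unweighted system is the case $\theta\equiv1$, $c=\gamma=\beta=0$,
$a_i^n=1$ of the weighted one. In that case $A\equiv1$, the set
$\cE_2[\varphi]$ reduces to $\cE_1[\varphi]$, and the coefficients are only
ever evaluated at probability measures. It therefore suffices to consider the
weighted system and the pair $\Pi_n\doteq(\pi^n,\mu^n)$. This pair takes
values in $\cS\doteq\cP(\cX)\times\cK$, with the metric
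\[
D\big((\pi,\mu),(\pi',\mu')\big)\doteq d_{BL}(\pi,\pi')
+\sup_{t\le T}d_{BL}(\mu(t),\mu'(t)).
\]
Put $\Pi_\Theta\doteq([\Theta]_1,\nu_\Theta)$. Under the hypotheses of part 2
we will show that $\{\Pi_n\}$ satisfies the LDP with speed $\ell(n)$ and rate
function
\begin{equation}\label{eq:I}
I(\Pi)\doteq\inf\big\{V^{p,q}(\Theta,\varphi):\
\varphi\in L^2([0,T]:\R^k),\ \Theta\in\cE_2[\varphi],\ \Pi_\Theta=\Pi\big\}.
\end{equation}
Both parts of the theorem then follow by projecting onto one coordinate. We
may assume that $\kappa(n)\le1$. We will use the following classical results.

\begin{theorem}\label{thm:tools}
Let $S$ be a closed subset of a Euclidean space and let $\eta\in\cP(S)$.
\begin{enumerate}[\rm(a)]
\item {\rm(Sanov, in the form of \cite[Theorem 3.5]{DG}.)} Let
$\zeta_i^n\in S$ be nonrandom with $\frac1n\sum_i\delta_{\zeta_i^n}\to\eta$.
Then $\frac1n\sum_i\delta_{(\zeta_i^n,W_i)}$ satisfies the LDP on
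$\cP(S\times\cW_m)$ with speed $n$ and rate function $H$, where
$H(\Lambda)=R(\Lambda\|\eta\otimes\WW)$ if $[\Lambda]_1=\eta$, and
$H(\Lambda)=\infty$ otherwise.
\item {\rm(Schilder \cite[Theorem 5.2.3]{DZ}.)} As $\kappa\downarrow0$,
$\kappa B$ satisfies the LDP on $\cW_k$ with speed $\kappa^{-2}$ and rate
function $\frac12\int_0^T|\dot\psi|^2dt$, taken to be $\infty$ if $\psi$ is
not absolutely continuous.
\item {\rm(F\"ollmer \cite{Fol}; see \cite[Theorems 2.1 and 2.3]{Leo}.)} Let
$\Lambda\in\cP(S\times\cW_j)$ satisfy $R(\Lambda\|\eta\otimes\WW)<\infty$.
Let $(\zeta,\omega)$ be the coordinates and let
$\cF_t=\sigma\{\zeta,\omega(s):s\le t\}$. Then there is a progressively
measurable $u$ such that $\omega-\int_0^\cdot u\,ds$ is an $\cF_t$-Brownian
motion under $\Lambda$, and
$\frac12E_\Lambda\int_0^T|u|^2dt\le R(\Lambda\|\eta\otimes\WW)$.
\item {\rm(See \cite[Proposition 1]{Leh}.)} On any filtered probability space,
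let $W$ be an $\cF_t$-Brownian motion, let $\zeta\sim\eta$ be
$\cF_0$-measurable, and let $u$ be progressively measurable with
$E\int_0^T|u|^2dt<\infty$. Then the law $\Lambda$ of
$(\zeta,W+\int_0^\cdot u\,ds)$ satisfies
$R(\Lambda\|\eta\otimes\WW)\le\frac12E\int_0^T|u|^2dt$.
\item {\rm(Extended contraction principle \cite[Theorem 4.2.23]{DZ}.)} Let
$\Xi_n$ satisfy the LDP on a Polish space $\cI$ with speed $\ell(n)$ and rate
function $J$. Let $F_h:\cI\to\cS$ be continuous maps that converge, as
$h\downarrow0$, to a map $F:\{J<\infty\}\to\cS$, uniformly on each level set
of $J$. Suppose that for each $\delta>0$
\begin{equation}\label{eq:expapp}
\lim_{h\downarrow0}\limsup_{n\to\infty}\frac1{\ell(n)}
\log P\big(D(\Pi_n,F_h(\Xi_n))>\delta\big)=-\infty .
\end{equation}
Then $\Pi\mapsto\inf\{J(\Xi):F(\Xi)=\Pi\}$ is a rate function, and $\{\Pi_n\}$
satisfies the LDP with this rate function and speed $\ell(n)$.
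\end{enumerate}
\end{theorem}

Parts (a) and (d) differ slightly in form from their sources. For (a), the
theorem in \cite{DG}, applied to the kernel
$\zeta\mapsto\delta_\zeta\otimes\WW$, gives the rate function as
$\sup_f\{\int f\,d\Lambda-\int\bar f\,d\eta\}$. Here $f$ is bounded and
continuous and $\bar f(\zeta)\doteq\log\int e^{f(\zeta,\omega)}\WW(d\omega)$.
Functions of $\zeta$ alone show that the supremum is infinite unless
$[\Lambda]_1=\eta$. If $[\Lambda]_1=\eta$, the Donsker--Varadhan formula for
$R(\Lambda\|\eta\otimes\WW)$ gives one inequality when applied to $f-\bar f$,
and the other when combined with Jensen's inequality. For (d), the variable
$\zeta$ does not affect the proof in \cite{Leh}. If $\int_0^T|u|^2dt$ is
bounded, then $(\zeta,W+\int_0^\cdot u\,ds)$ has law $\eta\otimes\WW$ under the
Girsanov measure $\tilde P$, so
$R(\Lambda\|\eta\otimes\WW)\le R(P\|\tilde P)=\frac12E\int_0^T|u|^2dt$. The
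general case follows by stopping and lower semicontinuity.

\subsection{The Euler Map}\label{sec:euler}

In Sections \ref{sec:euler} and \ref{sec:stab} the only standing assumptions
are Conditions \ref{c:lip} and \ref{c:lipA}. We write each weight as
$A=ae^Y$ with $Y(0)=0$. By It\^o's formula the process $Z=(X,Y)$ has
coefficients
\[
\bb_\kappa\doteq\begin{pmatrix}b\\
 c-\frac12|\gamma|^2-\frac{\kappa^2}2|\beta|^2\end{pmatrix},\qquad
\bs\doteq\begin{pmatrix}\sigma\\ \gamma^T\end{pmatrix},\qquad
\ba\doteq\begin{pmatrix}\alpha\\ \beta^T\end{pmatrix}.
\]
These are Lipschitz functions of $(x,\mu)$, uniformly in $\kappa\in[0,1]$. All
entries are bounded except for $b$, which satisfies
$|b(x,\mu)|\le C(1+|x|+\mu(\R^d))$. In these variables the particle system has
locally Lipschitz coefficients. The $Y_i$ cannot explode, and hence neither
can the $X_i$, so there is a unique strong solution.

For $h\in(0,1]$ let $s_h\doteq h\lfloor s/h\rfloor$ and
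$\theta_h\doteq\theta\wedge h^{-1}$. For $h=0$ let $s_0\doteq s$ and
$\theta_0\doteq\theta$. Every process $Z^h=(X^h,Y^h)$ considered below solves
an equation of the form
\begin{equation}\label{eq:Z}
\begin{aligned}
Z^h(t)&=(x,0)+\int_0^t\bb_\kappa(X^h(s_h),\mu^h(s_h))\,ds
 +\int_0^t\bs(X^h(s_h),\mu^h(s_h))\,d\omega(s)\\
&\qquad+\int_0^t\ba(X^h(s_h),\mu^h(s_h))\,d\psi(s),\\
\mu^h(t)&=\big\langle\theta_h(ae^{Y^h(t)})\,\delta_{X^h(t)}\big\rangle ,
\end{aligned}
\end{equation}
where $\av{\cdot}$ is an average over the particle variables $(x,a,\omega)$.
We put $\Pi^h\doteq(\av{\delta_{X^h}},\mu^h)\in\cS$.

For $h>0$, equation \eqref{eq:Z} is a finite recursion, and it makes sense for
arbitrary continuous paths $\omega$ and $\psi$. Let
\[
\cI\doteq\cP\big((\R^d\times\R_+)\times\cW_m\big)\times\cW_k\times[0,1].
\]
Given $(\Lambda,\psi,\kappa)\in\cI$, run the recursion with $(x,a,\omega)$
distributed according to $\Lambda$ and with $\av\cdot$ the expectation. Denote
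the resulting $\Pi^h$ by $F_h(\Lambda,\psi,\kappa)$.

\begin{lemma}\label{lem:cont}
For each $h\in(0,1]$ the map $F_h:\cI\to\cS$ is continuous.
\end{lemma}

\begin{proof}
Let $(\Lambda_j,\psi_j,\kappa_j)\to(\Lambda,\psi,\kappa)$. By Skorohod's
representation we may assume that $(x_j,a_j,\omega_j)\to(x,a,\omega)$ a.s.
Suppose that $Z_j^h\to Z^h$ uniformly on $[0,t]$, a.s., as is true for $t=0$.
Since $\theta_h$ is bounded and continuous, bounded convergence shows that
$\mu_j^h\to\mu^h$ uniformly on $[0,t]$. If $t$ is a multiple of $h$, the
coefficients used in the next step of the recursion therefore converge a.s.
Hence $Z_j^h\to Z^h$ uniformly on $[0,(t+h)\wedge T]$, a.s. After finitely
many steps we reach $t=T$, and the lemma follows.
\end{proof}

\subsection{The Stability Estimate}\label{sec:stab}

A \emph{controlled system} consists of a number $\kappa\in[0,1]$ and a
filtered probability space that carries $\cF_0$-measurable initial values
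$(x_i,a_i)$, an $\cF_t$-Brownian motion $(W_1,\dots,W_n,B)$, and progressively
measurable controls $u_1,\dots,u_n,v$. Its driving paths are
\[
\omega_i\doteq W_i+\int_0^\cdot u_i\,ds,\qquad
\psi\doteq\kappa B+\int_0^\cdot v\,ds .
\]
We consider two types of system.
\begin{itemize}
\item[(P)] \emph{Particle type.} Here $\av\xi\doteq\frac1n\sum_i\xi_i$.
\item[(M)] \emph{McKean--Vlasov type.} Here $n=1$, $\kappa=0$, $v$ is
nonrandom, $B$ plays no role, and $\av\xi\doteq E\xi$.
\end{itemize}
We suppress the index $i$ and write $\|\xi\|\doteq\av{|\xi|^2}^{1/2}$. In both
types $\av\cdot$ is integration against a probability measure, and
$E\av\xi=\frac1n\sum_iE\xi_i$. Averages, as well as $v$ and $\mu^h$, are
common to all particles (nonrandom in type (M)), so they can be taken outside
$\av\cdot$. For $h>0$ the solution of \eqref{eq:Z} is adapted, and
\begin{equation}\label{eq:tanaka}
\Pi^h=F_h\big(\av{\delta_{(x,a,\omega)}},\psi,\kappa\big).
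\end{equation}
For $h=0$, a solution is a continuous adapted process $Z^0$ with
$\mu^0\in\cK$ that satisfies \eqref{eq:Z} in the It\^o sense.

A system is \emph{$M$-admissible} if either Condition \ref{c:theta} holds or
$u\equiv0$, and in addition
\begin{equation}\label{eq:adm}
E\Big[\Av{|x|^2+a^2+\int_0^T|u|^2dt}+\int_0^T|v|^2dt\Big]\le M .
\end{equation}
We also associate with the system the number
\[
\veps\doteq\begin{cases}
0&\text{if Conditions \ref{c:sigma} and \ref{c:gamma} both hold},\\
E\av{\int_0^T|u|^2dt}&\text{otherwise}.\end{cases}
\]
Constants $C$ depend only on $M$, $T$, the dimensions, the coefficients and
$\theta$. In particular they do not depend on $n$, $\kappa$ or $h$.

The weights enter the proof through one inequality. Let
$g(a,y)\doteq1+a+|y|$ if Condition \ref{c:theta}(a) holds, and let
$g(a,y)\doteq1+ae^y$ otherwise. In either case
\[
\theta(ae^y)\le Cg(a,y),\qquad
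|\theta(ae^y)-\theta(ae^{y'})|\le C\big(g(a,y)+g(a,y')\big)|y-y'| .
\]
Moreover $0\le\theta-\theta_h\le h\theta^2$ and $g\ge1$. Thus, by the
Cauchy--Schwarz inequality, any random vectors $Z=(X,Y)$ and $Z'=(X',Y')$
satisfy
\begin{equation}\label{eq:weights}
d_{BL}\big(\av{\theta_h(ae^Y)\delta_X},\av{\theta_{h'}(ae^{Y'})\delta_{X'}}\big)
\le C\,\av{g(a,Y)^2+g(a,Y')^2}\,\big(h+h'+\|Z-Z'\|\big).
\end{equation}
For a solution $Z^h$ of \eqref{eq:Z} put
$G^h(t)\doteq\sup_{s\le t}\big(|X^h(s)|+g(a,Y^h(s))\big)$.

\begin{lemma}\label{lem:apriori}
The variable $\|G^h(T)\|$ is bounded in probability, uniformly over
$M$-admissible systems, $h\in[0,1]$, and solutions $Z^h$. For type {\rm(M)} it
is nonrandom, and hence at most $C$.
\end{lemma}

\begin{proof}
Let $N$ be the sum of the last two integrals in \eqref{eq:Z}. Their integrands
are bounded, so \eqref{eq:adm} and Doob's inequality give $E\|N^*\|^2\le C$.
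The drift of $Y^h$ is bounded, and therefore
\begin{equation}\label{eq:Y}
E\|(Y^h)^*\|^2\le C .
\end{equation}
We claim that $\|\hat g\|$ is bounded in probability, where
$\hat g\doteq\sup_tg(a,Y^h(t))$. Under Condition \ref{c:theta}(a) this follows
from \eqref{eq:Y}. Otherwise $\gamma\equiv0$ or $u\equiv0$, so
\[
Y^h(t)\le C+C\int_0^T|v|\,ds+\chi(t),
\]
where $\chi$ is a continuous martingale that starts at $0$ and has quadratic
variation at most $C$. Doob's inequality for the exponential martingale of
$\chi$ gives $E[\sup_te^{2\chi(t)}\mid\cF_0]\le C$, and so
$E\|a\sup_te^{\chi(t)}\|^2\le C$. The claim now follows from \eqref{eq:adm}
and
\[
\|\hat g\|\le1+C\exp\Big(C\int_0^T|v|\,ds\Big)\,\big\|a\sup_te^{\chi(t)}\big\| .
\]
Finally, $\mu^h(t)(\R^d)\le C\|\hat g\|$. The linear growth of $b$ and
Gronwall's inequality give the pathwise bound
$(X^h)^*\le C(|x|+\|\hat g\|+N^*)$, which completes the proof.
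\end{proof}

The next lemma is the main step of the argument.

\begin{lemma}\label{lem:stab}
For each $M$ there is a nondecreasing function $\varpi_M$ with
$\varpi_M(0+)=0$ that has the following property. For every $M$-admissible
system, all $h,h'\in[0,1]$, and any solutions $Z^h$ and $Z^{h'}$ of
\eqref{eq:Z},
\begin{equation}\label{eq:stabP}
E\big[D(\Pi^h,\Pi^{h'})\wedge1\big]\le\varpi_M(h+h'+\veps).
\end{equation}
For type {\rm(M)} one has moreover
\begin{equation}\label{eq:stabM}
\|(Z^h-Z^{h'})^*\|^2+D(\Pi^h,\Pi^{h'})^2\le C(h+h'+\veps).
\end{equation}
\end{lemma}

\begin{proof}
Fix $K\ge1$, and let $C_K$ denote constants that may also depend on $K$.
Define
\[
\Gamma(t)\doteq\Av{G^h(t)^2+G^{h'}(t)^2+\int_0^t|u|^2ds}+\int_0^t|v|^2ds,
\qquad \tau\doteq\inf\{t:\Gamma(t)>K\}\wedge T .
\]
The process $\Gamma$ is continuous, nondecreasing, adapted, and common to all
particles. Put
\[
\Delta(s)\doteq Z^h(s)-Z^{h'}(s),\qquad
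\hat\Delta(s)\doteq Z^h(s_h)-Z^{h'}(s_{h'}),\qquad
\hat d(s)\doteq d_{BL}(\mu^h(s_h),\mu^{h'}(s_{h'})),
\]
and let $f(t)\doteq E\|\Delta^*(t\wedge\tau)\|^2$. This is finite, by
\eqref{eq:Y} and the definition of $\tau$. By \eqref{eq:weights},
\begin{equation}\label{eq:dhat}
\hat d(s)\le C_K\big(h+h'+\|\hat\Delta(s)\|\big)\qquad\text{for }s<\tau .
\end{equation}

Subtract the equations for $Z^h$ and $Z^{h'}$. This expresses $\Delta$ as a
sum of five integrals, with respect to $ds$, $dW$, $\kappa\,dB$, $v\,ds$ and
$u\,ds$. Each integrand is at most $C(|\hat\Delta|+\hat d)$ in norm. Take the
supremum over $[0,t\wedge\tau]$, square, and apply $E\av\cdot$. By the
inequalities of Cauchy--Schwarz and Doob, and since $\int_0^\tau|v|^2ds\le K$,
the first four integrals contribute at most
\[
C_K\,E\int_0^{t\wedge\tau}\big(\|\hat\Delta(s)\|^2+\hat d(s)^2\big)\,ds .
\]
Consider the fifth integral. If Conditions \ref{c:sigma} and \ref{c:gamma}
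hold, its integrand is at most $C\hat d$, which is common to all particles, and
\[
\Av{\Big(\int_0^{t\wedge\tau}\hat d\,|u|\,ds\Big)^2}
\le\int_0^{t\wedge\tau}\hat d^{\,2}ds\ \Av{\int_0^\tau|u|^2ds}
\le K\int_0^{t\wedge\tau}\hat d^{\,2}ds .
\]
If they do not hold, we use only that $\bs$ is bounded, and the contribution
is at most $C\veps$. Together with \eqref{eq:dhat} these bounds give
\begin{equation}\label{eq:f}
f(t)\le C_K(h+h'+\veps)
+C_K\int_0^tE\big[1_{\{s<\tau\}}\|\hat\Delta(s)\|^2\big]\,ds .
\end{equation}

Next we replace $\hat\Delta$ by $\Delta$. The increment $Z^h(s)-Z^h(s_h)$
vanishes if $h=0$. For $h>0$,
\[
|Z^h(s)-Z^h(s_h)|\le h\,|\bb_\kappa(X^h(s_h),\mu^h(s_h))|
+C|\omega(s)-\omega(s_h)|+C|\psi(s)-\psi(s_h)| .
\]
On $\{s<\tau\}$ the first term has $\|\cdot\|$-norm at most $C_Kh$. By
\eqref{eq:adm}, the other two terms satisfy $E\|\cdot\|^2\le Ch$. The same
bounds hold for $h'$, and so
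\[
E\big[1_{\{s<\tau\}}\|\hat\Delta(s)\|^2\big]\le3f(s)+C_K(h+h').
\]
Inserting this in \eqref{eq:f} and applying Gronwall's inequality, we obtain
\[
f(T)\le C_K(h+h'+\veps).
\]

On the event $\{\Gamma(T)\le K\}$ we have $\tau=T$, and \eqref{eq:weights}
gives $D(\Pi^h,\Pi^{h'})\le C_K(h+h'+\|\Delta^*\|)$. Consequently
\[
E\big[D(\Pi^h,\Pi^{h'})\wedge1\big]\le P(\Gamma(T)>K)+C_K(h+h'+\veps)^{1/2}.
\]
By Lemma \ref{lem:apriori} and \eqref{eq:adm}, the first term on the right
tends to $0$ uniformly as $K\to\infty$. Taking the infimum over $K$ gives
\eqref{eq:stabP}. For type (M), $\Gamma(T)$ is nonrandom and at most $C$.
Choosing $K$ above this constant gives \eqref{eq:stabM}.
\end{proof}

\begin{lemma}\label{lem:limit}
For an $M$-admissible system of type {\rm(M)} with $\veps=0$, equation
\eqref{eq:Z} with $h=0$ has exactly one solution. It satisfies
$E\sup_t\theta(ae^{Y^0(t)})<\infty$ and, for $h\in(0,1]$,
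\[
\|(Z^h-Z^0)^*\|+D(\Pi^h,\Pi^0)\le C\sqrt h .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:stabM}, there is a continuous adapted process $Z=(X,Y)$ such that
$\|(Z^h-Z)^*\|\to0$ as $h\downarrow0$. Lemma \ref{lem:apriori} and Fatou's
lemma give $E\sup_tg(a,Y(t))^2<\infty$. Hence
$E\sup_t\theta(ae^{Y(t)})<\infty$, and
$\mu(t)\doteq E[\theta(ae^{Y(t)})\delta_{X(t)}]$ defines an element of $\cK$.
By \eqref{eq:weights}, $\mu^h\to\mu$ uniformly. The integrands in
\eqref{eq:Z} therefore converge uniformly on $[0,T]$, in probability, to the
coefficients evaluated at $(X(s),\mu(s))$. The integrals then converge in
probability, so $Z$ is a solution for $h=0$. The error bound is
\eqref{eq:stabM} with $h'=0$. It holds for every solution $Z^0$, which proves
uniqueness.
\end{proof}

\subsection{Exponential Approximation}

From now until the end of Section \ref{sec:proof} we assume the hypotheses of
Theorem \ref{thm:three}(2). Let
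\[
\Xi_n\doteq\Big(\frac1n\sum_{i=1}^n\delta_{(x_i^n,a_i^n,W_i)},\
\kappa(n)B,\ \kappa(n)\Big)\in\cI ,
\]
and let $H$ be as in Theorem \ref{thm:tools}(a) with $\eta=\eta_0$. Then
$\{\Xi_n\}$ satisfies the LDP with speed $\ell(n)$ and rate function
\[
J(\Lambda,\psi,\kappa)\doteq\begin{cases}
pH(\Lambda)+\frac q2\int_0^T|\dot\psi|^2dt&\text{if }\kappa=0,\\
\infty&\text{if }\kappa>0.\end{cases}
\]
Indeed, changing the speed to $\ell(n)$ in parts (a) and (b) of Theorem
\ref{thm:tools} multiplies the rate functions by $p$ and $q$. This remains
true for an infinite factor, because each of these rate functions has a unique
zero and has a positive infimum on every closed set that omits it. (Indices
with $\kappa(n)=0$ can occur infinitely often only if $q=\infty$, and are then
harmless.) The three coordinates of $\Xi_n$ are independent, so their rate
functions add \cite[Exercises 4.1.10 and 4.2.7]{DZ}.

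\begin{lemma}\label{lem:exp}
The limit \eqref{eq:expapp} holds for every $\delta>0$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and $L<\infty$. The particle system is a strong solution,
so we may take $P$ to be the Wiener measure of $(W_1,\dots,W_n,B)$ on
$\cW_{nm+k}$. Suppose that for some $n$ and $h$ the event
\[
\Omega_{n,h}\doteq\{D(\Pi_n,F_h(\Xi_n))>\delta\}
\]
has probability at least $e^{-L\ell(n)}$. Then
$Q\doteq P(\,\cdot\mid\Omega_{n,h})$ satisfies
$R(Q\|P)=-\log P(\Omega_{n,h})\le L\ell(n)$. Apply Theorem
\ref{thm:tools}(c) with $S$ a single point. It provides a $Q$-Brownian motion
$(\tilde W_1,\dots,\tilde W_n,\tilde B)$ and controls $u_i,\tilde v$ such that
\[
W_i=\tilde W_i+\int_0^\cdot u_i\,ds,\qquad
B=\tilde B+\int_0^\cdot\tilde v\,ds,\qquad
E_Q\int_0^T\Big(\sum_{i=1}^n|u_i|^2+|\tilde v|^2\Big)dt\le2L\ell(n).
\]
With $v\doteq\kappa(n)\tilde v$ we obtain, under $Q$, a controlled system of
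type (P). Its driving paths are $\omega_i=W_i$ and $\psi=\kappa(n)B$, and
\[
E_Q\Av{\int_0^T|u|^2dt}\le\frac{2L\ell(n)}n,\qquad
E_Q\int_0^T|v|^2dt\le2L\ell(n)\kappa(n)^2 .
\]
Both right sides are bounded in $n$. The system is therefore $M$-admissible
for an $M$ that depends on $L$ but not on $n$ or $h$. Also
$\veps\le\veps_n$, where $\veps_n\doteq0$ if $p<\infty$, and
$\veps_n\doteq2L\ell(n)/n\to0$ if $p=\infty$.

Since $Q\ll P$, stochastic integrals computed under $P$ and under $Q$ agree
\cite[Theorem II.14]{Pro}. Thus under $Q$ the original particle system solves
\eqref{eq:Z} with $h=0$, and $\Pi^0=\Pi_n$. By \eqref{eq:tanaka},
$\Pi^h=F_h(\Xi_n)$. As $Q(\Omega_{n,h})=1$, Lemma \ref{lem:stab} gives
\[
\delta\le E_Q\big[D(\Pi_n,F_h(\Xi_n))\wedge1\big]\le\varpi_M(h+\veps_n).
\]
This is impossible once $h$ is small and $n$ is large. For all such $h$ and
$n$ we conclude that $P(\Omega_{n,h})<e^{-L\ell(n)}$. Since $L$ is arbitrary,
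the lemma follows.
\end{proof}

\subsection{Identification of the Rate Function}

We first construct the limit map $F$. Let $J(\Lambda,\psi,0)\le L$. By Theorem
\ref{thm:tools}(c), under $\Lambda$ the coordinate path can be written as
$\omega=W+\int_0^\cdot u\,ds$, where $W$ is a Brownian motion and
$\frac12E\int_0^T|u|^2dt\le H(\Lambda)\le L/p$. With $v\doteq\dot\psi$ this is
a system of type (M). Since $\eta_0$ has a finite second moment, the system is
$M$-admissible for an $M$ that depends only on $L$. It has $\veps=0$, by
hypothesis if $p<\infty$, and because $u=0$ if $p=\infty$. Let
$F(\Lambda,\psi,0)\doteq\Pi^0$ be given by Lemma \ref{lem:limit}. That lemma
and \eqref{eq:tanaka} show that
\[
\sup_{\{J\le L\}}D(F_h,F)\le C\sqrt h .
\]
In view of Lemmas \ref{lem:cont} and \ref{lem:exp}, Theorem
\ref{thm:tools}(e) now applies. Hence $\{\Pi_n\}$ satisfies the LDP with speed
$\ell(n)$ and rate function
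\[
\tilde I(\Pi)\doteq\inf\{J(\Xi):F(\Xi)=\Pi\}.
\]
It remains to check that $\tilde I$ equals the function $I$ in \eqref{eq:I}.

In the construction above, let $\Theta$ be the law of
$(X^0,\,ae^{Y^0},\,\delta_{u(t)}(dy)\,dt,\,W)$. By It\^o's formula
$\Theta\in\cE_2[\dot\psi]$. Moreover $\Pi_\Theta=F(\Lambda,\psi,0)$ and
$V^{p,q}(\Theta,\dot\psi)\le J(\Lambda,\psi,0)$. This proves that
$I\le\tilde I$.

Conversely, let $\Theta\in\cE_2[\varphi]$ be the law of $(X,A,\rho,W)$, and
suppose that $V^{p,q}(\Theta,\varphi)<\infty$. By Jensen's inequality,
$u(t)=\int y\,\rho_t(dy)$ satisfies
$E\int_0^T|u|^2dt\le E\int|y|^2\rho(dy\,dt)$. In particular $u=0$ if
$p=\infty$. Thus $(X(0),A(0),W,u)$ and $v\doteq\varphi$ form an admissible
system of type (M) with $\veps=0$. Solving the linear equation \eqref{eq:cA}
gives $A=A(0)e^Y$, where $(X,Y)$ solves \eqref{eq:Z} with $h=0$ for this
system. Let $\Lambda$ be the law of $(X(0),A(0),W+\int_0^\cdot u\,ds)$, and
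let $\psi\doteq\int_0^\cdot\varphi\,ds$. Theorem \ref{thm:tools}(d) gives
$J(\Lambda,\psi,0)\le V^{p,q}(\Theta,\varphi)$. By \eqref{eq:tanaka} and Lemma
\ref{lem:limit},
\[
F(\Lambda,\psi,0)=\lim_{h\downarrow0}F_h(\Lambda,\psi,0)=\Pi_\Theta .
\]
Hence $\tilde I\le I$. This completes the proof of Theorem \ref{thm:three},
and with it the second parts of Theorems \ref{thm:one} and \ref{thm:two}.
\hfill\qed

\section{Proof of Theorems \ref{thm:one}(1) and \ref{thm:two}(1)}
\label{sec:lln}

As before, it suffices to treat $\Pi_n$ for the weighted system. A system with
$u=0$ and $v=0$ whose initial values satisfy \eqref{eq:adm} is admissible and
has $\veps=0$, whether or not Conditions \ref{c:sigma}, \ref{c:gamma} and
\ref{c:theta} hold. Applied to such a system of type (M) with
$(x,a)\sim\eta_0$, Lemma \ref{lem:limit} yields a $\Theta^*\in\cE_2[0]$ under
which $\rho=r^o$. By the same lemma, every such solution is the limit of its
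Euler approximations. These are fixed measurable functions of $(x,a,W)$, whose
law is $\eta_0\otimes\WW$. Thus $\Theta^*$ is unique.

Theorem \ref{thm:tools}(a) and $\kappa(n)\to0$ imply that
$\Xi_n\to\Xi\doteq(\eta_0\otimes\WW,0,0)$ in probability. By Lemma
\ref{lem:cont}, $F_h(\Xi_n)\to F_h(\Xi)$ in probability for each $h>0$. Now
apply \eqref{eq:stabP} with $h'=0$, once to the uncontrolled particle system
and once to the system of type (M). This gives
\[
\limsup_{n\to\infty}E\big[D(\Pi_n,\Pi_{\Theta^*})\wedge1\big]\le2\varpi_M(h).
\]
Letting $h\downarrow0$ shows that $\Pi_n\to\Pi_{\Theta^*}$ in probability.
\hfill\qed

\begin{thebibliography}{99}

\bibitem{Aze} R.~Azencott. Grandes d\'eviations et applications. In
\emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour VIII}, Lecture Notes
in Math.\ 774, pages 1--176. Springer, 1980.

\bibitem{BD} M.~Bou\'e and P.~Dupuis. A variational representation for certain
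functionals of Brownian motion. \emph{Ann. Probab.}, 26:1641--1659, 1998.

\bibitem{BC} A.~Budhiraja and M.~Conroy. Empirical measure and small noise
asymptotics under large deviation scaling for interacting diffusions.
arXiv:1907.07276, 2019.

\bibitem{BDF} A.~Budhiraja, P.~Dupuis, and M.~Fischer. Large deviation
properties of weakly interacting processes via weak convergence methods.
\emph{Ann. Probab.}, 40:74--102, 2012.

\bibitem{Cha} L.-P.~Chaintron. Quasi-continuity method for mean-field
diffusions: large deviations and central limit theorem. arXiv:2410.04935,
2024.

\bibitem{CDFM} M.~Coghi, J.-D.~Deuschel, P.~K.~Friz, and M.~Maurelli. Pathwise
McKean--Vlasov theory with additive noise. \emph{Ann. Appl. Probab.},
30:2355--2392, 2020.

\bibitem{Csi} I.~Csisz\'ar. Sanov property, generalized $I$-projection and a
conditional limit theorem. \emph{Ann. Probab.}, 12:768--793, 1984.

\bibitem{DG} D.~A.~Dawson and J.~G\"artner. Large deviations from the
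McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics},
20:247--308, 1987.

\bibitem{DLR} F.~Delarue, D.~Lacker, and K.~Ramanan. From the master equation
to mean field game limit theory: large deviations and concentration of
measure. \emph{Ann. Probab.}, 48:211--263, 2020.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and
Applications}. Springer, second edition, 1998.

\bibitem{Fol} H.~F\"ollmer. Time reversal on Wiener space. In \emph{Stochastic
Processes, Mathematics and Physics}, Lecture Notes in Math.\ 1158, pages
119--129. Springer, 1986.

\bibitem{Leh} J.~Lehec. Representation formula for the entropy and functional
inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:885--899,
2013. Numbering as in arXiv:1006.3028.

\bibitem{Leo} C.~L\'eonard. Girsanov theory under a finite entropy condition.
In \emph{S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Math.\ 2046,
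pages 429--465. Springer, 2012. Numbering as in arXiv:1101.3958.

\bibitem{Mar} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE
Trans. Inform. Theory}, 32:445--446, 1986.

\bibitem{Pro} P.~Protter. \emph{Stochastic Integration and Differential
Equations}. Springer, second edition, 2004.

\bibitem{Tan} H.~Tanaka. Limit theorems for certain diffusion processes with
interaction. In \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, pages
469--488. North-Holland, 1984.

\end{thebibliography}
\end{document}
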